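\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\map}{map}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\into}{\hookrightarrow}

\begin{document}

\title{Iterated localizations of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which groups arise from a finite group by applying finitely many localization functors. Let $S$ be a nonabelian finite simple group, or a suitable finite $p$-group, and let $G$ be a group of less than measurable cardinality. Then $G$ is an iterated localization of $S$ if and only if $\Hom(G,\Z)=0$. So, in this range, a property of $S$ which is preserved by localizations holds for every group that does not map onto $\Z$. The same statement with no bound on $G$ is equivalent to the nonexistence of $\omega_1$-strongly compact cardinals. We also prove an analogue for homotopy types.

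\vspace{4pt}
\noindent{\it MSC:} {\bf 20J15} (20E06, 20K20, 03E55, 55P60)
\end{abstract}

\maketitle

\section{Introduction}

A group homomorphism $f:H\to G$ is called {\em closed} if every homomorphism $H\to G$ equals $\alpha f$ for exactly one endomorphism $\alpha$ of $G$. The closed homomorphisms are the coaugmentations $H\to LH$ of localization functors $L$ on the category of groups \cite[Lemma 2.1]{Cas}, and accordingly $G$ is called a {\em localization} of $H$. The basic problem of the subject is to decide which properties of $H$ are inherited by $G$. It has so far been studied one property at a time. Here we treat all properties at once.

A composite of closed homomorphisms need not be closed. We call $G$ an {\em iterated localization} of $H$ if there is a finite chain of closed homomorphisms
$$H=H_0\to H_1\to\dots\to H_n=G.$$
The iterated localizations of $H$ form the smallest class which contains $H$ and is preserved by localizations. To know them is therefore to know all the preserved properties of $H$.

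A group is {\em indicable} if it maps onto $\Z$. It is easy to see that localizations of non-indicable groups are non-indicable. We prove that this is the only restriction.

\begin{theorem}\label{thm-intro}
Let $S$ be a nonabelian finite simple group, a symmetric group of degree at least $3$, or the group of order $p^6$, $p$ odd, constructed in \cite{IK}. Let $G$ be a group such that $\dim H_1(G;\Q)$ is smaller than every measurable cardinal. The following are equivalent:
\begin{itemize}
\item[(1)] $G$ is an iterated localization of some finite group.
\item[(2)] $G$ is obtained from $S$ by at most eight localizations.
\item[(3)] $\Hom(G,\Z)=0$.
\end{itemize}
\end{theorem}

For instance, every finite group, every torsion group and every perfect group is an iterated localization of $S_3$.

Theorem \ref{thm-intro} is derived in Section \ref{sec-examples} from Theorem \ref{thm-main}, which applies to every finite non-nilpotent group $H$. It gives an integer $k=k(H)$ such that $G^k$ is an iterated localization of $H$ for all non-indicable $G$ as above. Powers cannot be avoided in general, since every localization of a square is a square. The set-theoretic proviso cannot be dropped either. In Section \ref{sec-cardinals} we show that every non-indicable group is an iterated localization of a finite group if and only if there is no $\omega_1$-strongly compact cardinal. Finally, under the same proviso on the first Betti number, a connected space $X$ is an iterated homotopical localization of $BS$ if and only if $H^1(X;\Z)=0$ (Corollary \ref{cor-spaces}). We do not decide which nilpotent groups can play the role of $S$, nor whether the number of steps is optimal.

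Localizations preserve abelian groups and groups of nilpotency class at most two \cite{Cas,Lib2}; see \cite{AIP,Asch} for positive results under further assumptions. They do not preserve finiteness \cite{Lib1}, solvability \cite{OS}, perfectness \cite{BF,RSV1} or simplicity \cite{RSV2}. G\"obel, Rodr\'iguez and Shelah \cite{GRS,GS} showed that finite simple groups have arbitrarily large localizations. Prze\'zdziecki \cite{P1} found localizations of $M_{11}$ with arbitrarily large abelian quotients, and later tied some questions on localizations of groups to large cardinals \cite{P2}. Recently Ivanov and Kadantsev \cite{IK} answered a question of Farjoun by giving a non-nilpotent localization of a finite $p$-group. We use their result only for the third kind of group $S$.

Our starting point is the device of \cite{P1}: a large rigid abelian group is amalgamated along the cyclic group generated by a hyperbolic element. We do this for all hyperbolic elements of a normal subgroup at once, using pairwise orthogonal abelian groups. A theorem of Antol\'in, Minasyan and Sisto \cite{AMS}, which extends work of Minasyan and Osin \cite{MO}, shows that the result is rigid modulo a quotient which we may prescribe. The main difficulty is that a closed embedding creates a new quotient only if that quotient has no nontrivial homomorphism back into the ambient group. To reach all $G$ we therefore need rigid groups whose nontrivial small subgroups are all indicable. We obtain them from towers of centralizer extensions, in the manner of \cite{MR}, built over reduced powers of $\Z$. These reduced powers are familiar from the theory of radicals \cite{DG,EA,BM} and were applied to localizations in \cite{CSS}.

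\section{Closed homomorphisms}

We write $c_g$ for conjugation by $g$, and $\Hom(A,B)=0$ if every homomorphism $A\to B$ is trivial. Restricted direct powers are denoted $A^{(\lambda)}$ and unrestricted ones $A^\lambda$. A group is {\em hereditarily indicable} if all its nontrivial subgroups are indicable. Free groups have this property, and it passes to subgroups, extensions and products. The first lemma is elementary and essentially known.

\begin{lemma}\label{lem-closed}
Let $f:H\to G$ be a homomorphism and $k\geq1$.
\begin{itemize}
\item[(i)] If $f$ is onto, then it is closed if and only if every homomorphism $H\to G$ kills $\ker f$.
\item[(ii)] If $f$ is closed and the image of $\psi:G\to B$ has a nontrivial homomorphism to $G$, then $\psi f$ is nontrivial. In particular, localizations of non-indicable groups are non-indicable.
\item[(iii)] If $f$ is closed then so is $f^k:H^k\to G^k$.
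\item[(iv)] Every localization of $H^k$ is a $k$-th power.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is clear. In (ii) the composite $G\to\psi(G)\to G$ is a nontrivial endomorphism, so it remains nontrivial on $H$.

Let $f$ be closed and let $\alpha,\beta$ be endomorphisms of $G$ such that $\alpha f(H)$ and $\beta f(H)$ commute. Conjugation by an element of $\beta f(H)$ fixes $\alpha f$, hence fixes $\alpha$. So $\alpha(G)$ commutes with $\beta f(H)$, and by the same argument with $\beta(G)$. A homomorphism out of a $k$-th power is a $k$-tuple of homomorphisms with commuting images, so (iii) follows.

If $H^k\to G$ is closed, the $k$ coordinate idempotents of $H^k$ extend to orthogonal idempotent endomorphisms of $G$. Their images commute and their pointwise product is the identity, so $G$ is the direct product of these images. The extensions of the coordinate permutations permute the factors transitively. This proves (iv).
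\end{proof}

An uncountable cardinal $\kappa$ is {\em $\omega_1$-strongly compact} if every proper $\kappa$-complete filter is contained in an $\omega_1$-complete ultrafilter \cite{BM}. We call a group $G$ {\em moderate} if $\dim H_1(G;\Q)\leq\nu$ for some infinite $\nu$ such that $\nu^+$ is not $\omega_1$-strongly compact. Any infinite $\nu$ smaller than every measurable cardinal qualifies, as the filter of cobounded subsets of $\nu^+$ shows. So the groups in Theorem \ref{thm-intro} are moderate.

\begin{lemma}\label{lem-LS}
Let $G$ be non-indicable and $\dim H_1(G;\Q)\leq\nu$ with $\nu$ infinite. Then $G$ is a union of non-indicable subgroups of cardinality at most $\nu$.
\end{lemma}

\begin{proof}
The largest torsion-free abelian quotient $\bar G$ of $G$ has cardinality at most $\nu$. So any element lies in a subgroup $G_0$ of cardinality at most $\nu$ which maps onto $\bar G$. Choose $G_{r+1}\supseteq G_r$ of cardinality at most $\nu$ so that each element of $\ker(G_r\to\bar G)$ has a nonzero power in $[G_{r+1},G_{r+1}]$. The largest torsion-free abelian quotient of $\bigcup G_r$ is then $\bar G$.
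\end{proof}

\section{Bass--Serre theory}

We follow \cite{Serre}. All actions on trees are without inversions. An element $g$ is either {\em elliptic}, that is, it fixes a vertex, or {\em hyperbolic}, in which case it translates a unique line, its axis, by a positive integer $|g|$. An element with roots of unbounded order is elliptic. A finitely generated group of elliptic elements fixes a vertex \cite[\S6.5]{Serre}. A group has {\em property FA} if it fixes a vertex whenever it acts on a tree. Finite groups have FA, and it passes to quotients and extensions. The groups $\Z$ and $D_\infty$ do not have it.

We call an action of $K$ on a tree $T$ {\em thin} if $T/K$ has finite diameter and only the identity fixes a segment of length $3$ pointwise. The stabilizer $K_\ell$ of an axis $\ell$ then acts faithfully on $\ell$, so it is infinite cyclic or infinite dihedral. We denote its translation subgroup by $Z_\ell$. A subgroup of $K$ is {\em non-elementary} if it contains two hyperbolic elements with different axes.

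\begin{lemma}\label{lem-axes}
Let $K$ act thinly, let $z$ be hyperbolic with axis $\ell$, and let $y\ell\neq\ell$. Then $z^ny$ is hyperbolic for all large $n$, and the axes of these elements lie in infinitely many $K$-orbits.
\end{lemma}

\begin{proof}
If the axes of $g$ and $h$ share a segment of length $|g|+|h|+3$, then they coincide. Indeed, we may assume that $g$ and $h$ translate this segment in the same direction. Then $gh$ and $hg$ agree on a segment of length $3$, so $gh=hg$.

Hence the projections $I^-$ and $I^+$ of $y^{-1}\ell$ and $y\ell$ to $\ell$ are bounded. Put $g=z^ny$. The lines $g^{-1}\ell$ and $g\ell$ project onto $I^-$ and $z^nI^+$. For large $n$ these are disjoint, and the shortest segment $J=[a,b]$ from the first to the second has length tending to infinity with $n$. The path $J\cup[b,ga]\cup gJ$ does not backtrack, because its part after $b$ projects into $z^nI^+\subset\ell$ and its part before $ga$ projects into $gI^-\subset g\ell$. So the $\langle g\rangle$-translates of this path form a line, and $g$ is hyperbolic with this axis. The axis contains $J$, and it differs from $\ell$ since $g\ell\neq\ell$. By the first paragraph, a given $K$-orbit contains it for only finitely many $n$.
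\end{proof}

\begin{corollary}\label{cor-axes}
Let $K$ act thinly and let $B\subseteq K$ be non-elementary.
\begin{itemize}
\item[(i)] $B$ is generated by hyperbolic elements, and the axes of its hyperbolic elements lie in infinitely many $K$-orbits.
\item[(ii)] Let $\varphi$ be a homomorphism defined on $B$. Suppose that $\varphi(u)=\varphi(v)$ implies $\varphi(u)=1$ whenever $u,v$ are hyperbolic with axes in different $K$-orbits. If $\varphi$ kills a hyperbolic element then $\varphi$ is trivial.
\end{itemize}
\end{corollary}

\begin{proof}
Let $z\in B$ be hyperbolic; in (ii) take it in $\ker\varphi$. The elements $y\in B$ which move its axis form the complement of a proper subgroup, so they generate $B$. Apply Lemma \ref{lem-axes} to each of them.
\end{proof}

\begin{lemma}\label{lem-AMS}
Let $K$ act thinly, let $B\subseteq K$ be non-elementary and let $\varphi:B\to K$ be a homomorphism. Suppose that for every hyperbolic $w\in B$ some nonzero powers of $w$ and $\varphi(w)$ are conjugate in $K$. Then $\varphi=c_g$ for some $g\in K$.
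\end{lemma}

\begin{proof}
We use \cite[Theorem 7.1]{AMS}, which reads as follows. Let $K$ act coboundedly on a hyperbolic space, and let $B$ be a subgroup which is not virtually cyclic and contains a loxodromic WPD element. Let $\varphi:B\to K$ satisfy the above condition for all loxodromic WPD elements $w\in B$. Then there are $g\in K$ and a finite subgroup $E\subseteq K$ normalized by $B$ such that $\varphi(x)\in gxEg^{-1}$ for all $x\in B$.

In a thin action every hyperbolic element is WPD. Indeed, an element which moves both ends of a very long segment of an axis by a bounded amount shifts the middle of the segment along the axis by a bounded amount, and it is determined by this shift. The fixed subtree of $E$ is nonempty and $B$-invariant, so it contains an axis. Hence $E=1$.
\end{proof}

A {\em pointed group} is a torsion-free abelian group with a chosen nonzero element, its base point.

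\begin{construction}\label{con-attach}
Let $K$ act thinly on $T$ and let $R$ be a non-elementary normal subgroup. Let $\mathcal L$ be a set of representatives of the $K$-orbits of axes of hyperbolic elements of $R$. Such an element has {\em type} $\ell\in\mathcal L$ if its axis is in the orbit of $\ell$. Let $w_\ell$ generate $Z_\ell\cap R$. Suppose we are given a free group $F$ and a pointed group $X_\ell$ for each $\ell\in\mathcal L$.

Identify $w_\ell$ with the base point of $X_\ell$, and let $X_\ell^+$ be the pushout of $Z_\ell\supseteq\langle w_\ell\rangle\subseteq X_\ell$ in abelian groups. If $K_\ell$ is cyclic put $\hat X_\ell=X_\ell^+$. If it is dihedral put $\hat X_\ell=X_\ell^+\rtimes\Z/2$, the action being inversion. In both cases $K_\ell\subseteq\hat X_\ell$, the subgroup $X_\ell$ is normal, and $\hat X_\ell/X_\ell=K_\ell/\langle w_\ell\rangle$.

Consider the graph of groups with a central vertex $K$, an edge $K_\ell$ from $K$ to a vertex $\hat X_\ell$ for each $\ell\in\mathcal L$, and a loop at $K$ with trivial group for each basis element of $F$. Let $K'$ be its fundamental group and $T'$ its tree. We call the $X_\ell$ the {\em attached groups}. The vertices in the orbit of the base vertex, whose stabilizer is $K$, are {\em old}. The others are {\em new}.
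\end{construction}

\begin{remark}\label{rem-attach}
\begin{itemize}
\item[(i)] A hyperbolic element of $R$ of type $\ell$ is conjugate in $K$ to a power of the base point of $X_\ell$.
\item[(ii)] The edges at the base vertex of $T'$ with nontrivial stabilizer correspond $K$-equivariantly to the axes of hyperbolic elements of $R$. So an element of infinite order fixes at most one edge at each old vertex. Its fixed set is therefore empty, or one old vertex, or one new vertex together with some of its neighbors.
\item[(iii)] If $K$ and $K/R$ are torsion-free, then $K_\ell=\langle w_\ell\rangle$ and $\hat X_\ell=X_\ell$. In this case $K'$ is torsion-free, and by (ii) it acts thinly on $T'$.
\end{itemize}
\end{remark}

\begin{lemma}\label{lem-rigid}
Let $B\subseteq R$ be non-elementary and let $\varphi:B\to K'$ be a homomorphism whose image consists of elements elliptic on $T'$. Suppose that $\varphi$ takes each hyperbolic element of type $\ell$ to a nontrivial element of a conjugate of $X_\ell$. Then $\varphi=c_g$ for some $g\in K'$.
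\end{lemma}

\begin{proof}
By Corollary \ref{cor-axes} there are hyperbolic $u,v\in B$ of different types. By Remark \ref{rem-attach}(ii), $\varphi(u)$ and $\varphi(v)$ have at most one common fixed vertex, and it is old. Every finitely generated subgroup of $\varphi(B)$ fixes a vertex, so this old vertex exists and is fixed by all of $\varphi(B)$. After a conjugation, $\varphi(B)\subseteq K$.

If $w\in B$ has type $\ell$, then $\varphi(w)$ fixes the base vertex and a new vertex in the orbit of $\hat X_\ell$. These are adjacent by Remark \ref{rem-attach}(ii). So $\varphi(w)$ is an element of infinite order in a $K$-conjugate of $K_\ell$, and Lemma \ref{lem-AMS} applies.
\end{proof}

The last lemma of this section provides the final step of our chains.

\begin{lemma}\label{lem-cover}
For every group $G$ there is a closed epimorphism $\tilde G\to G$ which is an isomorphism on abelianizations, such that $\tilde G$ is torsion-free and all its abelian subgroups are cyclic.
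\end{lemma}

\begin{proof}
Let $\mu>|G|$ be an uncountable cardinal. We build torsion-free groups $G_0\subseteq G_1\subseteq\dots$ with compatible epimorphisms onto $G$, such that each nontrivial element of $G_n$ has the same cyclic centralizer in $G_n$ and in $G_{n+1}$. Let $G_0$ be free. Given $G_n$, let $r$ run over the nontrivial elements of $\ker(G_n\to G)$, and let $F$ be free on symbols $x_{r\alpha}$ with $\alpha<\mu$. Let $G_{n+1}$ be the HNN extension of $G_n*F$ with relations
$$t_{r\alpha\beta}\,r\,t_{r\alpha\beta}^{-1}=x_{r\alpha}x_{r\beta}^{-1}\qquad(\alpha<\beta<\mu).$$
Send the new generators to $1\in G$. The group $G_{n+1}$ is torsion-free.

Orient each edge of its tree from the end corresponding to $r$ to the other end. The elements $x_{r\alpha}x_{r\beta}^{-1}$ generate free factors, hence malnormal subgroups, of $G_n*F$. Abelianization shows that nonzero powers of different such elements are conjugate in $G_n*F$ neither to each other nor into $G_n$. So a nontrivial element which fixes an edge fixes no other edge at its terminal vertex.

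It follows that the fixed set of a nontrivial elliptic element is a vertex together with some outgoing edges. The centralizer of the element fixes this vertex, which is the base vertex if the element lies in $G_n$. The action is thin, so hyperbolic elements have cyclic centralizers. The claim on centralizers now follows from the same claim for $G_n*F$.

Put $\tilde G=\bigcup G_n$. A homomorphism from $\tilde G$ to a group of cardinality less than $\mu$ identifies two of the $x_{r\alpha}$ for each $r$, so it factors through $G$. Apply this to the targets $G$ and $\Q/\Z$.
\end{proof}

\section{Large abelian groups}\label{sec-abelian}

A torsion-free abelian group $\Sigma$ is {\em slender} if every homomorphism $\prod_{r<\omega}A_r\to\Sigma$ from a product of abelian groups vanishes on $\prod_{r\geq s}A_r$ for some $s$. Countable reduced torsion-free groups are slender, and so are direct sums and subgroups of slender groups. The \L o\'s--Eda theorem says that every homomorphism from $\Z^I$ to a slender group $\Sigma$ is a finite sum $x\mapsto\sum_j(\lim_{U_j}x)\,t_j$, where $t_j\in\Sigma$ and the $U_j$ are distinct $\omega_1$-complete ultrafilters on $I$. See \cite[Chapter III]{EM} for these facts. The next lemma is standard, cf.\ \cite{DG,EA}.

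\begin{lemma}\label{lem-omega}
Let $\nu$ be an infinite cardinal such that $\nu^+$ is not $\omega_1$-strongly compact. There is a torsion-free abelian group $\Omega\neq0$ with no nonzero homomorphism to a slender group, all of whose nonzero subgroups of cardinality at most $\nu$ are indicable.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be a proper $\nu^+$-complete filter on a set $I$ which lies in no $\omega_1$-complete ultrafilter. Let $\Omega$ be the reduced power $\Z^I/\mathcal F$. Write a homomorphism from $\Omega$ to a slender group as above. Each $U_j$ has a member which lies in no other $U_i$ and whose complement is in $\mathcal F$. Its characteristic function is zero in $\Omega$ and is sent to $t_j$. So $t_j=0$.

Given a subgroup of cardinality at most $\nu$, choose representatives in $\Z^I$ for its elements. The coordinates in which this choice is additive form a member of $\mathcal F$, and each nonzero element is nonzero in one of them.
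\end{proof}

We need the following special case of the realization theorems of Franzen--G\"obel \cite{FG} and G\"obel--May \cite{GM}.

\begin{theorem}\label{thm-GM}
Let $\lambda$ be an infinite cardinal. Every $\Q$-algebra of cardinality at most $\lambda$ is the algebra of all endomorphisms of some rational vector space of dimension at most $\lambda$ which preserve five given subspaces.
\end{theorem}

A family of at least two pointed groups $(X_i,b_i)$ is {\em orthogonal} if for $i\neq j$ every homomorphism $X_i\to X_j$ kills $b_i$. Then every homomorphism $X_i\to\Z$ kills $b_i$ as well.

\begin{proposition}\label{prop-families}
Let $m\geq2$ be an integer and let $\lambda=\lambda^{\aleph_0}$ be an infinite cardinal. There are pointed groups $Y_i$ and $(E_i,b_i)$, for $i<\lambda$, of cardinality at most $\lambda$, such that:
\begin{itemize}
\item[(1)] $Y_i$ is slender and $m$-divisible.
\item[(2)] $\Hom(Y_i,Y_j)=0$ for $i\neq j$, and every endomorphism of $Y_i$ is multiplication by a rational number.
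\item[(3)] There is a homomorphism $E_i\to(\Z^{(\lambda)})^\omega$ with kernel $\langle b_i\rangle$. In particular $E_i$ is hereditarily indicable.
\item[(4)] For $i\neq j$, all homomorphisms $E_i\to Y_j$ and $E_i\to E_j$ kill $b_i$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm-GM} to the subalgebra of $\Q^\lambda$ generated by its primitive idempotents. Their images are nonzero spaces $W_i$, each with five subspaces. There are no nonzero morphisms between different $W_i$, and each has only scalar endomorphisms. At most one $W_i$ has all five subspaces zero, and we discard it.

Let $N$ be the subgroup spanned by a basis of $W_i$, and let $N^1,\dots,N^5\subseteq N$ be spanned by bases of the five subspaces. In the external direct sum $L_i=N\oplus N^1\oplus\dots\oplus N^5$ consider the six summands and the graphs of the five inclusions $N^s\subseteq N$. Call these subgroups $L_i^1,\dots,L_i^{11}$. Each $L_i/L_i^s$ is free and nonzero. A linear map $L_i\otimes\Q\to L_j\otimes\Q$ which preserves the eleven subspaces is induced by a morphism $W_i\to W_j$. So it is zero if $i\neq j$ and scalar if $i=j$.

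Choose distinct primes $p,p_1,\dots,p_{11}$ not dividing $m$, and put $n=p_1\cdots p_{11}$. Define
$$B_i=L_i+\sum_sL_i^s[1/p_s]\subseteq L_i[1/n],\qquad Y_i=B_i[1/m].$$
These groups are slender, which gives (1). An element of $Y_i$ divisible by all powers of $p_s$ lies in $L_i^s\otimes\Q$, since $L_i/L_i^s$ is free. Hence $\Hom(B_i,Y_j)=0$ for $i\neq j$, and (2) holds. In particular $\Hom(B_i,\Z)=0$. The base point of $Y_i$ is arbitrary.

Choose a primitive vector $y_0\in L_i$ outside all the subspaces $L_i^s\otimes\Q$. It has finite $p_s$-height in $B_i$ for each $s$, so $B_i\cap\Q y_0$ is cyclic, say with generator $y$. The group $\bar L_i=L_i/\Z y_0$ is free, and the projection $x\mapsto\bar x$ from $B_i$ to $\bar L_i[1/n]$ has kernel $\Z y$. Put
$$E_i=\{(x,(v_r))\in B_i\times\bar L_i^{\,\omega}\mid v_r-\bar x\in p^r\bar L_i[1/n]\text{ for all }r\},\qquad b_i=(y,0).$$
The second projection has kernel $\langle b_i\rangle$, which proves (3). The first projection is onto $B_i$, with kernel $\prod_rp^r\bar L_i$.

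Let $\Sigma$ be slender with $\Hom(B_i,\Sigma)=0$, and let $\varphi:E_i\to\Sigma$. Then $\varphi$ vanishes on $\prod_{r\geq s}p^r\bar L_i$ for some $s$. The homomorphism
$$\psi(x,(v_r))=\varphi\bigl(0,(p^sv_0,\dots,p^sv_{s-1},0,0,\dots)\bigr)$$
agrees with $p^s\varphi$ on $\prod_rp^r\bar L_i$. So $p^s\varphi-\psi$ factors through $B_i$ and is zero. Since $\psi(b_i)=0$, we get $\varphi(b_i)=0$. For $j\neq i$ this applies to $\Sigma=Y_j$ and to $\Sigma=\bar L_j$. As $E_j\subseteq Y_j\times\bar L_j^{\,\omega}$, we obtain (4).
\end{proof}

\section{Construction of rigid torsion-free groups}\label{sec-tower}

In this section we fix an infinite cardinal $\lambda$ and the following data:
\begin{itemize}
\item an orthogonal family of $\lambda$ pointed groups $(X_i,b_i)$ of cardinality at most $\lambda$;
\item torsion-free groups $D$ and $A$ of cardinality at most $\lambda$;
\item homomorphisms $\theta_i:X_i\to A$ which kill $b_i$.
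\end{itemize}
We build torsion-free groups $K_0\subseteq K_1\subseteq\dots$ of cardinality at most $\lambda$, thin actions of $K_n$ on trees $T_n$, and compatible epimorphisms $\pi_n:K_n\to D\times A^n$ with non-elementary kernels $R_n$.

Let $K_0$ be free of rank $\lambda$, acting on its Cayley tree, and let $\pi_0$ be an epimorphism which kills two basis elements. Obtain $K_{n+1}$ and $T_{n+1}$ from $K_n$ and $R_n$ by Construction \ref{con-attach}, with $F$ of rank $\lambda$. The attached groups are taken from the family, and each index is used at most once in the whole process. This is possible because the family splits into countably many parts of cardinality $\lambda$.

Extend $\pi_n$ to $\pi_{n+1}$ as follows. An attached group $X_i$ is mapped by $\theta_i$ to the new factor $A$. The group $F$ is mapped onto the new factor so that two basis elements are killed. These two elements show that $R_{n+1}$ is non-elementary, and the other requirements hold by Remark \ref{rem-attach}(iii).

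Let $\Gamma=\bigcup K_n$. We obtain an epimorphism
$$(q,\rho):\Gamma\to D\times A^{(\omega)}.$$
Put $N=\bigcup R_n$ and $\Delta=\ker q$, so that $\Delta/N=A^{(\omega)}$. A {\em mark} of index $i$ is a conjugate in $\Gamma$ of the attached group $X_i$. Its {\em level} is $n$ if $X_i$ was attached in forming $K_n$. All marks lie in $\Delta$.

\begin{remark}\label{rem-generate}
By Corollary \ref{cor-axes}(i) and Remark \ref{rem-attach}(i), $N$ is generated by the base points of the marks. So if every homomorphism $X_i\to B$ kills $b_i$, for all $i$, then every homomorphism from $\Delta$ or $\Gamma$ to $B$ kills $N$.
\end{remark}

\begin{lemma}\label{lem-levels}
Let $g\in K_n$ be nontrivial, and suppose that $g$ is not a hyperbolic element of $R_n$. Then $g$ fixes only the base vertex of $T_s$ for every $s>n$. If $h\in\Gamma$ and $hgh^{-1}\in K_n$, then $h\in K_n$.
\end{lemma}

\begin{proof}
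A nontrivial element which fixes an edge at the base vertex of $T_s$ is an element of $R_{s-1}$ hyperbolic on $T_{s-1}$. This gives the first claim. If $h\in K_s$ with $s>n$, then $hgh^{-1}$ fixes the base vertex of $T_s$, hence so does $h$. Thus $h\in K_{s-1}$, and we conclude by induction.
\end{proof}

\begin{lemma}\label{lem-centralizers}
\begin{itemize}
\item[(i)] Every element of $R_n$ lies in a mark of level at most $n+1$.
\item[(ii)] The centralizer of a nontrivial element of a mark is that mark. All other nontrivial elements of $\Gamma$ have infinite cyclic centralizers.
\item[(iii)] Every abelian subgroup of $\Gamma$ embeds in some $X_i$. Nonabelian subgroups have trivial centralizers. Marks of different indices intersect trivially.
\item[(iv)] A homomorphism from a mark to $\Gamma$ either kills the base point or takes the mark into one of its conjugates.
\end{itemize}
\end{lemma}

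\begin{proof}
By induction, a nontrivial element of $K_n$ is conjugate either into an attached group of level at most $n$, or to an element of some $K_s$, $s\leq n$, which is hyperbolic on $T_s$. Hyperbolic elements of $R_s$ lie in marks of level $s+1$. This proves (i).

For (ii) it remains to consider two cases. If $g\neq1$ lies in an attached group $X$ of level $s$, then its centralizer lies in $K_s$ by Lemma \ref{lem-levels}. The centralizer fixes the unique new vertex of $T_s$ fixed by $g$, so it equals $X$. If $g\in K_s\smallsetminus R_s$ is hyperbolic, then its centralizer again lies in $K_s$. It preserves the axis of $g$, so it is cyclic.

Parts (iii) and (iv) follow from (ii) and orthogonality.
\end{proof}

\begin{proposition}\label{prop-tower-rigid}
A homomorphism $\varphi$ from $\Delta$ or $\Gamma$ to $\Gamma$ either kills $N$ or equals $c_g$ for a unique $g\in\Gamma$. Consequently, if $\Hom(D,\Gamma)=\Hom(A,\Gamma)=0$, then the inclusion $\Delta\subseteq\Gamma$ is closed.
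\end{proposition}

\begin{proof}
By Remark \ref{rem-attach}(i) and Lemma \ref{lem-centralizers}(iv), $\varphi$ takes a hyperbolic element of $R_n$ of type $\ell$ into a conjugate of $X_\ell$. By Lemma \ref{lem-centralizers}(iii), Corollary \ref{cor-axes}(ii) applies to the restriction of $\varphi$ to $R_n$.

Suppose that $\varphi$ kills some $r\neq1$ in $N$. Take any $n$ with $r\in R_n$, and a basis element $t\in R_{n+1}$ of the free group $F$ used in forming $K_{n+1}$. The commutator $[r,t]$ is hyperbolic on $T_{n+1}$ and is killed by $\varphi$. So $\varphi$ kills $R_{n+1}$ for all large $n$, that is, it kills $N$.

Now suppose that $\varphi$ is injective on $N$. Then it takes every mark into one of its conjugates. Let $B\subseteq R_n$ be finitely generated and non-elementary, and choose $s\geq n+1$ with $\varphi(B)\subseteq K_s$. By Lemma \ref{lem-centralizers}(i), each nontrivial element of $\varphi(B)$ has the form $hxh^{-1}$ with $x$ in an attached group of level at most $n+1$. Lemma \ref{lem-levels} gives $h\in K_s$.

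If $s>n+1$, the same lemma shows that each such element fixes exactly one vertex of $T_s$, an old one. So $\varphi(B)$ fixes an old vertex and is conjugate into $K_{s-1}$. After conjugating $\varphi$ we may thus assume $s=n+1$. Then the hypotheses of Lemma \ref{lem-rigid} hold, and $\varphi$ is a conjugation on $B$.

The conjugating element is unique because $B$ is nonabelian. Every finite subset of $N$ lies in such a $B$, so $\varphi=c_g$ on $N$ for a single $g$. Since $N$ is normal and has trivial centralizer, $\varphi=c_g$ on its whole domain.

Under the assumption of the last statement, a homomorphism which kills $N$ is trivial. So $\Hom(\Gamma,\Gamma)$ and $\Hom(\Delta,\Gamma)$ both consist of the trivial homomorphism and the pairwise different maps $c_g$.
\end{proof}

The next lemma is the reason for using a new factor $A$ at each stage.

\begin{lemma}\label{lem-indicable}
Let $\alpha:A\to\bar A$ be a homomorphism such that $\ker(\alpha\theta_i)=\langle b_i\rangle$ for all $i$. Then the kernel $J$ of the induced map $\bar\rho:\Gamma\to\bar A^{(\omega)}$ is hereditarily indicable.
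\end{lemma}

\begin{proof}
Put $J_n=J\cap K_n$. We show that $J_{n+1}$ retracts onto $J_n$ with free kernel. Since $J_0$ is free, each $J_n$ is then hereditarily indicable and is a retract of $J$. A nontrivial subgroup of $J$ has nontrivial image in some $J_n$, so the lemma follows.

Let $\tau:K_{n+1}\to\bar A$ be the $(n+1)$-st coordinate of $\bar\rho$. It kills $K_n$. We define an action of $K_{n+1}$ on the set $K_n\times\bar A$ of the form
$$g\cdot(u,a)=(\sigma(g,a)u,\ \tau(g)a),\qquad\sigma(g,a)\in K_n.$$
Put $\sigma(g,a)=g$ for $g\in K_n$, and $\sigma(g,a)=1$ for $g\in F$.

Let $X$ be a group attached along $w\in R_n$. The kernel of $\tau$ on $X$ is $\langle w\rangle$. Hence $\langle w\rangle\times\bar A$ can be identified, as a $\langle w\rangle$-set over $\bar A$, with a disjoint union of copies of $X$, one for each coset $\tau(X)a$. Since $X$ is abelian, the resulting action of $X$ has the displayed form, with $\sigma(x,a)\in\langle w\rangle$ and $\sigma(w,a)=w$. We use the same formula for all $u\in K_n$. These actions agree on the edge groups, so they define an action of $K_{n+1}$. The vertex groups $K_n$ and $X$ act freely, and hence so do their conjugates.

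The map $r(g)=\sigma(g,1)$ is a homomorphism $\ker\tau\to K_n$ which is the identity on $K_n$. The first $n$ coordinates of $\bar\rho(\sigma(g,a))$ and $\bar\rho(g)$ agree for generators $g$, hence for all $g$. So $r$ retracts $J_{n+1}$ onto $J_n$. Its kernel fixes the point $(1,1)$, so it meets all conjugates of the vertex groups trivially. It therefore acts freely on $T_{n+1}$ and is free.
\end{proof}

\section{Construction of the first two localizations}\label{sec-seed}

Let $H$ be a finitely generated group and $M$ a quotient of $H$. Write $\gamma_\infty$ for the intersection of the lower central series, and put $\bar H=H/\gamma_\infty H$ and $V=\gamma_\infty M$. We assume the following. For finite $H$, only P1 and the first half of P5 need to be checked.

\medskip
\noindent{\bf Properties:}
\begin{itemize}
\item[P1.] $M$ is nontrivial and has trivial center. We regard $V$ and $M$ as normal subgroups of $\Aut M$.
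\item[P2.] The groups $\bar H$ and $(\Aut M)/V$ are finite.
\item[P3.] $H$ and $V$ have property FA.
\item[P4.] $\Aut M$ is virtually torsion-free, and its abelian subgroups are finitely generated.
\item[P5.] Every homomorphism $H\to M$ is onto or has nilpotent image. The epimorphisms have only finitely many different kernels.
\end{itemize}
\medskip

Let $\sigma_1,\dots,\sigma_k:H\to M$ be epimorphisms representing these kernels. The groups $\bar H$ and $M/V$ are nilpotent, and $M$ is not. Let $m$ be a common multiple of $|\bar H|$, of $2|(\Aut M)/V|$, and of the orders of the finite subgroups of $\Aut M$.

Let $Y_i$, $i<\lambda$, be as in Proposition \ref{prop-families}, and let $I\subset\lambda$ have cardinality $\lambda$. Let $D$ be a torsion-free group of cardinality at most $\lambda$ such that
\begin{itemize}
\item[($*$)] $D$ is generated by copies of groups $Y_j$ with $j\notin I$, and $\Hom(Y_i,D)=0$ for $i\in I$.
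\end{itemize}

Let $K$ be the free product of $\Aut M$ and a free group of rank $\lambda$. It acts on a tree $T$ with trivial edge stabilizers and with vertex stabilizers conjugate to $\Aut M$. Map the free group onto $D$ so that two basis elements are killed. This gives an epimorphism
$$\pi:K\to(\Aut M)/V\times D$$
with non-elementary kernel $R$. Apply Construction \ref{con-attach} with $F=1$, using distinct groups $Y_i$, $i\in I$, as the attached groups. Extend $\pi$ to $K'$ by killing them. By Corollary \ref{cor-axes}(i), the kernel $N$ of the extension is the normal closure of the attached groups. It is generated by their $K$-conjugates, since these already generate a normal subgroup. Put
$$P=\pi^{-1}(M/V\times D),\qquad P_0=\pi^{-1}(1\times D).$$
Both are normal in $K'$. We have $P\cap\Aut M=M$ and $P/P_0=M/V$.

\begin{lemma}\label{lem-Y}
If $\varphi:Y_j\to K'$ is nontrivial, then $Y_j$ is an attached group and $\varphi$ embeds it in one of its conjugates. In particular $\Hom(D,K')=0$.
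\end{lemma}

\begin{proof}
The finite group $Z_\ell/\langle w_\ell\rangle$ embeds in $(\Aut M)/V$, so the order of $\hat X_\ell/X_\ell$ divides $m$. Hence every torsion element of $K'$ has order dividing $m$. The $m$-divisible group $\varphi(Y_j)$ therefore contains an element $g$ of infinite order, and $g$ is elliptic on $T'$. The abelian group $\varphi(Y_j)$ preserves the fixed set of $g$, so by Remark \ref{rem-attach}(ii) it fixes a vertex.

If this vertex is old, we may assume $\varphi(Y_j)\subseteq K$. Then $g$ is elliptic on $T$, with a unique fixed vertex, so $\varphi(Y_j)$ is conjugate into $\Aut M$. By P4 it is finitely generated, which is impossible for an infinite $m$-divisible abelian group. So $\varphi(Y_j)$ is conjugate into some $\hat X_\ell$, and by divisibility into $X_\ell$. Now use Proposition \ref{prop-families}(2).
\end{proof}

\begin{lemma}\label{lem-H}
The centralizers of $M$ and $N$ in $K'$ are trivial. Every homomorphism $\psi:H\to P$ with non-nilpotent image equals $c_g\sigma_j$ for a unique pair $g\in K'$, $j\in\{1,\dots,k\}$.
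\end{lemma}

\begin{proof}
Neither $M$ nor $R$ embeds in $D_\infty$, by P1 and P3 in the case of $M$. So each fixes only the base vertex of $T'$, and their centralizers lie in $K$. The centralizer of $M$ then lies in $\Aut M$, and it is trivial by P1. A nontrivial element of $K$ commuting with $R$ would translate two different axes, which is impossible.

By P3 the group $\Phi=\psi(H)$ fixes a vertex of $T'$. Suppose that this vertex is new, say $\Phi\subseteq\hat X_\ell$. An infinite finitely generated subgroup of $\hat X_\ell$ maps onto $\Z$ or $D_\infty$, so $\Phi$ is finite. The group $N\cap X_\ell^+=X_\ell$ is torsion-free, so $\Phi\cap N$ has order at most $2$ and is central in $\Phi$. The quotient $\Phi/(\Phi\cap N)$ is a finite subgroup of $M/V\times D$, hence of $M/V$. Thus $\Phi$ is nilpotent, a contradiction.

So $\Phi$ is conjugate into $K$, and by P3 again into $P\cap\Aut M=M$. By P5 a conjugate of $\psi$ is $\alpha\sigma_j$ for some $j$ and some $\alpha\in\Aut M\subseteq K'$. The kernel of $\psi$ determines $j$, and $g$ is unique because $M$ has trivial centralizer.
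\end{proof}

\begin{lemma}\label{lem-P}
Every nontrivial homomorphism $\varphi:P_0\to K'$ equals $c_g$ for some $g\in K'$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-Y}, $\varphi$ takes a hyperbolic element of $R$ of type $\ell$ into a conjugate of $X_\ell$. Conjugates of different attached groups intersect trivially, by Remark \ref{rem-attach}(ii). Suppose that $\varphi$ kills a hyperbolic element of $R$. Then it kills $R$ by Corollary \ref{cor-axes}(ii). By Lemma \ref{lem-Y} it kills the $K$-conjugates of the attached groups. So it factors through $P_0/N=D$ and is trivial, a contradiction.

An element of $R$ which is elliptic on $T$ lies in a conjugate of $V$, so by P3 its image is elliptic on $T'$. Thus Lemma \ref{lem-rigid} applies to $B=R$, and we may assume that $\varphi$ is the identity on $R$.

Let $X$ be a $K$-conjugate of an attached group. Its base point lies in $R$ and fixes only one new vertex, so $\varphi(X)\subseteq X$. By Proposition \ref{prop-families}(2), $\varphi$ is the identity on $X$. So it is the identity on $N$, and also on $P_0$ because $N$ has trivial centralizer.
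\end{proof}

\begin{proposition}\label{prop-seed}
There are closed homomorphisms $H\to\hat H\to D^k$.
\end{proposition}

\begin{proof}
Let $\hat H$ be the pullback of $P^k\to(M/V)^k\leftarrow\bar H$, where the second map is induced by $(\sigma_1,\dots,\sigma_k)$. Let $\eta:H\to\hat H$ be the evident map, and let $\mathrm{pr}_j:\hat H\to P$ be the projections, so that $\mathrm{pr}_j\eta=\sigma_j$. The kernel of $\hat H\to\bar H$ is $P_0^k$. To prove that $\eta$ is closed, it suffices to show that
$$\eta^*:\Hom(\hat H,B)\to\Hom(H,B)$$
is bijective for $B=\bar H$, $M/V$ and $P$.

In the first two cases $B$ is nilpotent of exponent dividing $m$. Both $N$ and $D$ are generated by $m$-divisible subgroups, so $\Hom(P_0,B)=0$. Hence both sides equal $\Hom(\bar H,B)$.

Let $B=P$. The homomorphisms $\hat H\to P$ which kill $P_0^k$ correspond bijectively to the homomorphisms $H\to P$ with nilpotent image. Any other homomorphism is nontrivial on some factor $P_0$, say the $j$-th, and equals some $c_g$ there by Lemma \ref{lem-P}. This factor is normal in $\hat H$, and $P_0$ has trivial centralizer in $K'$. So the homomorphism is $c_g\mathrm{pr}_j$. By Lemma \ref{lem-H}, these maps correspond bijectively to the homomorphisms $H\to P$ with non-nilpotent image. Thus $\eta$ is closed.

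By ($*$), a homomorphism $\hat H\to D$ factors through $\hat H/N^k=\bar H\times D^k$. It kills $\bar H$ because $D$ is torsion-free. By Lemma \ref{lem-closed}(i), the epimorphism $\hat H\to D^k$ is closed.
\end{proof}

\section{Proof of the main theorem}

\begin{theorem}\label{thm-main}
Let $H$ be a finitely generated group with a quotient $M$ satisfying Properties P1--P5, and let $k$ be the number of kernels of epimorphisms $H\to M$. Then for every moderate non-indicable group $G$ there is a chain of seven closed homomorphisms from $H$ to $G^k$.
\end{theorem}

\begin{proof}
Let $\nu$ witness that $G$ is moderate. Take $\Omega$ from Lemma \ref{lem-omega}, $\tilde G$ from Lemma \ref{lem-cover}, and $m$ from Section \ref{sec-seed}. Choose $\lambda=\lambda^{\aleph_0}\geq|\Omega|+|\tilde G|$, and take $Y_i$ and $E_i$ from Proposition \ref{prop-families}. Split $\lambda$ into three sets $I_1,I_2,I_3$ of cardinality $\lambda$. We construct the chain backwards.

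Put $A=(\Omega^{(\lambda)})^\omega$. This group has no nonzero homomorphism to a slender group. It contains $(\Z^{(\lambda)})^\omega$, so there are homomorphisms $\theta_i:E_i\to A$ with kernel $\langle b_i\rangle$. Let $\Delta_3\subseteq\Gamma_3$ be the groups of Section \ref{sec-tower} for the family $(E_i)_{i\in I_3}$, these $\theta_i$, and $D=\tilde G$.

\smallskip
{\em The epimorphism $\Gamma_3\to\tilde G$ is closed.} Abelian subgroups of $\tilde G$ embed in $\Z$. So every homomorphism $E_i\to\tilde G$ kills $b_i$, and $\Hom(A,\tilde G)=0$. By Remark \ref{rem-generate}, every homomorphism $\Gamma_3\to\tilde G$ kills $\Delta_3$.

\smallskip
{\em The inclusion $\Delta_3\subseteq\Gamma_3$ is closed.} By Lemma \ref{lem-centralizers}(iii), abelian subgroups of $\Gamma_3$ are hereditarily indicable. So $\Hom(A,\Gamma_3)=0$. Next, let $B\neq1$ be a subgroup of $\Gamma_3$ of cardinality at most $\nu$. If $\rho(B)\neq1$, then $B$ maps nontrivially to $\Omega$, and it is indicable by Lemma \ref{lem-omega}. If $\rho(B)=1$, it is indicable by Lemma \ref{lem-indicable}. Since $\tilde G$ has the same abelianization as $G$, Lemma \ref{lem-LS} gives $\Hom(\tilde G,\Gamma_3)=0$. Now Proposition \ref{prop-tower-rigid} applies.

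\smallskip
Let $\Delta_2\subseteq\Gamma_2$ be the groups of Section \ref{sec-tower} for the family $(Y_j)_{j\in I_2}$, with $D=\Delta_3$ and with the trivial group in place of $A$.

\smallskip
{\em The epimorphism $\Gamma_2\to\Delta_3$ is closed.} Its kernel $\Delta_2$ is generated by copies of the $Y_j$, $j\in I_2$. These are abelian and non-indicable, so they have no nontrivial homomorphisms to $\Gamma_3$.

\smallskip
{\em The inclusion $\Delta_2\subseteq\Gamma_2$ is closed.} Every abelian subgroup of $\Gamma_2$ embeds in some $Y_j$ with $j\in I_2$. So $\Hom(A,\Gamma_2)=0$, and for $i\in I_3$ every homomorphism $E_i\to\Gamma_2$ kills $b_i$. By Remark \ref{rem-generate}, $\Hom(\Delta_3,\Gamma_2)=0$. Again Proposition \ref{prop-tower-rigid} applies.

\smallskip
The same description of abelian subgroups shows that $D=\Delta_2$ satisfies ($*$) with $I=I_1$. Proposition \ref{prop-seed} and Lemma \ref{lem-closed}(iii) give the chain
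$$H\to\hat H\onto\Delta_2^k\into\Gamma_2^k\onto\Delta_3^k\into\Gamma_3^k\onto\tilde G^k\onto G^k.$$
\end{proof}

\section{Large cardinals}\label{sec-cardinals}

\begin{lemma}\label{lem-test}
Let $H_1,\dots,H_n$ be nontrivial non-indicable groups. There is a nontrivial torsion-free non-indicable group $\Gamma$ such that every nontrivial subgroup of $\Gamma$ has a nontrivial homomorphism to each $H_j$.
\end{lemma}

\begin{proof}
If $H_j$ has an element of prime order $p$, replace $H_j$ by $\Z[1/p']$ for a prime $p'\neq p$. This is harmless, since every nonzero subgroup of $\Z[1/p']$ maps onto $\Z/p$. So we may assume that all the $H_j$ are torsion-free.

Choose $\lambda=\lambda^{\aleph_0}\geq\sum|H_j|$, and put $A_j=(H_j^{(\lambda)})^\omega$. This group is non-indicable. Indeed, given $\psi:A_j\to\Z$ and $(g_r)\in A_j$, the homomorphism $\Z^\omega\to\Z$ defined by $(n_r)\mapsto\psi((g_r^{n_r}))$ kills the unit vectors, so it is zero by slenderness.

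Each $A_j$ contains $(\Z^{(\lambda)})^\omega$. Hence the groups $E_i$ of Proposition \ref{prop-families} have homomorphisms $\theta_i$ to $A=A_1\times\dots\times A_n$ all of whose components have kernel $\langle b_i\rangle$. Let $\Gamma$ be the group of Section \ref{sec-tower} for these data and $D=1$. It is non-indicable by Remark \ref{rem-generate}. A nontrivial subgroup of $\Gamma$ either has nontrivial image in $A_j^{(\omega)}$, or is indicable by Lemma \ref{lem-indicable}. In both cases it maps nontrivially to $H_j$.
\end{proof}

\begin{theorem}\label{thm-cardinals}
Every non-indicable group is an iterated localization of a finite group if and only if there is no $\omega_1$-strongly compact cardinal.
\end{theorem}

\begin{proof}
If there is no such cardinal, then all groups are moderate, and Theorem \ref{thm-main} applies with $H=M$ a nonabelian finite simple group.

Let $\kappa$ be $\omega_1$-strongly compact. Larger cardinals have the same property, so we may assume that $\kappa$ is regular. We first show that every nontrivial non-indicable group $G$ has a nontrivial non-indicable subgroup of cardinality less than $\kappa$. The argument is the one known for abelian groups \cite{EA,BM}.

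Let $g\in G$. Suppose that every subgroup $B\ni g$ with $|B|<\kappa$ has a homomorphism $\varphi_B:B\to\Z$ with $\varphi_B(g)\neq0$. On the set of these subgroups, the sets $\{B\mid B\supseteq B_0\}$ generate a proper $\kappa$-complete filter. Extend it to an $\omega_1$-complete ultrafilter. The almost sure value of $\varphi_B(x)$ defines a homomorphism $G\to\Z$ which is nonzero on $g$, a contradiction. So each $g$ lies in a subgroup $B_g$ of cardinality less than $\kappa$ all of whose homomorphisms to $\Z$ kill $g$. Start with a nontrivial cyclic subgroup, adjoin $B_g$ for all its elements $g$, and repeat $\omega$ times. The union is the required subgroup.

Let $U$ be the restricted direct product of all non-indicable groups of cardinality less than $\kappa$, taken up to isomorphism. Then $U$ is non-indicable, and it maps nontrivially to every nontrivial non-indicable group. Suppose that $H_0\to\dots\to H_n=U$ is a chain of closed homomorphisms with $H_0$ finite. All the $H_j$ are nontrivial and non-indicable. Take $\Gamma$ from Lemma \ref{lem-test}, and a nontrivial homomorphism $U\to\Gamma$. By Lemma \ref{lem-closed}(ii) and downward induction, the composite $H_j\to\Gamma$ is nontrivial for every $j$. For $j=0$ this is impossible, since $\Gamma$ is torsion-free.
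\end{proof}

\section{Examples: finite groups and their classifying spaces}\label{sec-examples}

\begin{example}\label{ex-finite}
Let $H$ be a finite non-nilpotent group. There is $k\geq1$ such that $G^k$ is obtained from $H$ by seven localizations, for every moderate non-indicable $G$. If $H$ is simple or symmetric, we may take $k=1$. With eight localizations, the first statement holds for every finitely generated group which has a finite non-nilpotent quotient.
\end{example}

\begin{proof}
Let $M$ be a non-nilpotent quotient of $H$ of least order. Its center is trivial, for otherwise $M/Z(M)$, and hence $M$, would be nilpotent. Minimality also gives P5, and P2--P4 are clear. If $H$ is simple or symmetric, only one normal subgroup has quotient $M$.

Let $H$ be finitely generated with a finite non-nilpotent quotient $M$. Its image in $M^{\Hom(H,M)}$ is finite and non-nilpotent, and it is a localization of $H$ by Lemma \ref{lem-closed}(i).
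\end{proof}

By Lemma \ref{lem-closed}(iv), one cannot take $k=1$ if $H$ is a proper power.

\begin{example}\label{ex-p}
For every odd prime $p$ there is a group of order $p^6$ from which every moderate non-indicable group is obtained by eight localizations.
\end{example}

\begin{proof}
Ivanov and Kadantsev \cite[Sections 3--5]{IK} construct a localization $H$ of a group of order $p^6$ with the following structure. There is an infinite simple torsion-free group $V$, all of whose proper subgroups are cyclic, which has index $p$ in $M=\Aut V$. There is an epimorphism $\sigma:H\to M$ with finite kernel. The commutator subgroup $[H,H]$ is perfect and has finite index in $H$, and $\sigma$ maps it onto $V$.

We check P1--P5. The automorphism group of a nonabelian simple group is complete, so $\Aut M=M$. Also $\gamma_\infty M=V$ and $\gamma_\infty H=[H,H]$. This gives P1, P2 and P4. A finitely generated group which acts on a tree without a fixed vertex contains a nonabelian free group or an indicable subgroup of index at most $2$, see \cite[\S2]{CM}. Hence the $2$-generator group $V$ has FA. So $H$ is finitely generated and has FA, which is P3.

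Let $\psi:H\to M$. The image of $[H,H]$ is a perfect subgroup of $V$, so it is trivial or equal to $V$. In the first case $\psi(H)$ is abelian. In the second case $\psi$ kills the finite group $[H,H]\cap\ker\sigma$ and induces an automorphism of $V$. So $\psi$ agrees with $c_g\sigma$ on $[H,H]$ for some $g\in M$. As $V$ has trivial centralizer in $M$, we get $\psi=c_g\sigma$. Thus P5 holds with $k=1$.
\end{proof}

Examples \ref{ex-finite} and \ref{ex-p}, together with Lemma \ref{lem-closed}(ii), prove Theorem \ref{thm-intro}.

A map $f:Y\to X$ of pointed connected CW complexes is a {\em homotopical localization} if $f^*:\map_*(X,X)\to\map_*(Y,X)$ is a weak equivalence. In that case $X\simeq L_fY$ in the notation of \cite{Far}. A closed homomorphism induces a homotopical localization of classifying spaces.

\begin{corollary}\label{cor-spaces}
Let $S$ be as in Theorem \ref{thm-intro}, and let $X$ be a connected CW complex with moderate fundamental group. Then $X$ is obtained from $BS$ by finitely many homotopical localizations if and only if $H^1(X;\Z)=0$.
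\end{corollary}

\begin{proof}
If $H^1(X;\Z)\neq0$, there is an essential composite $X\to S^1\to X$. It becomes null on any $Y$ with $H^1(Y;\Z)=0$. So the vanishing of $H^1$ is preserved by homotopical localizations, and the condition is necessary.

For the converse we use acyclic maps, that is, maps inducing isomorphisms in homology with all local coefficients. If $f:Y\to X$ is acyclic, then for every $Z$ the map $\map_*(X,Z)\to\map_*(Y,Z)$ is a weak equivalence onto the components of those maps which kill $\ker\pi_1f$, see \cite{HH,Rap}. So it suffices to find an acyclic map $BG\to X$ such that every homomorphism $G\to\pi_1X$ kills its kernel on $\pi_1$. Such a map is a homotopical localization. Moreover $H_1(G)=H_1(X)$, so Example \ref{ex-finite} or \ref{ex-p} applies to $G$.

By \cite{KT} there is an acyclic map $BG_0\to X$. Its kernel on $\pi_1$ is perfect, so it is the image of an acyclic group $C$. To obtain $C$, start with a free group mapping onto the kernel, express each generator as a product of commutators of new free generators, repeat, and take the colimit. Embed $C$ in an algebraically closed group $W$ with $|W|>|\pi_1X|$. Such a group is simple and acyclic \cite{BDH}. Put
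$$G=(G_0\times W)*_CW,$$
where $C$ embeds diagonally in the first factor. The composite $BC\to BG_0\to X$ is trivial on $\pi_1$, hence null. So $B(G_0\times W)\to BG_0\to X$ extends to a map $BG\to X$ which is constant on the second copy of $BW$. This map is acyclic by the Mayer--Vietoris sequence. Its kernel on $\pi_1$ is the normal closure of the two copies of $W$, and $\Hom(W,\pi_1X)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIP} D. Akhtiamov, S. O. Ivanov and F. Pavutnitskiy, {\em Right exact localizations of groups}, Israel J. Math. {\bf 242} (2021), 839--873.

\bibitem{AMS} Y. Antol\'in, A. Minasyan and A. Sisto, {\em Commensurating endomorphisms of acylindrically hyperbolic groups and applications}, Groups Geom. Dyn. {\bf 10} (2016), 1149--1210.

\bibitem{Asch} M. Aschbacher, {\em On a question of Farjoun}, Finite groups 2003, de Gruyter, 2004, 1--27.

\bibitem{BF} B. Badzioch and M. Feshbach, {\em A note on localizations of perfect groups}, Proc. Amer. Math. Soc. {\bf 133} (2005), 693--697.

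\bibitem{BM} J. Bagaria and M. Magidor, {\em Group radicals and strongly compact cardinals}, Trans. Amer. Math. Soc. {\bf 366} (2014), 1857--1877.

\bibitem{BDH} G. Baumslag, E. Dyer and A. Heller, {\em The topology of discrete groups}, J. Pure Appl. Algebra {\bf 16} (1980), 1--47.

\bibitem{Cas} C. Casacuberta, {\em On structures preserved by idempotent transformations of groups and homotopy types}, Contemp. Math. {\bf 262}, AMS, 2000, 39--69.

\bibitem{CSS} C. Casacuberta, D. Scevenels and J. H. Smith, {\em Implications of large-cardinal principles in homotopical localization}, Adv. Math. {\bf 197} (2005), 120--139.

\bibitem{CM} M. Culler and J. W. Morgan, {\em Group actions on $\mathbb R$-trees}, Proc. London Math. Soc. (3) {\bf 55} (1987), 571--604.

\bibitem{Far} E. Dror Farjoun, {\em Cellular spaces, null spaces and homotopy localization}, Lecture Notes in Math. {\bf 1622}, Springer, 1996.

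\bibitem{DG} M. Dugas and R. G\"obel, {\em On radicals and products}, Pacific J. Math. {\bf 118} (1985), 79--104.

\bibitem{EA} K. Eda and Y. Abe, {\em Compact cardinals and abelian groups}, Tsukuba J. Math. {\bf 11} (1987), 353--360.

\bibitem{EM} P. C. Eklof and A. H. Mekler, {\em Almost free modules}, revised edition, North-Holland, 2002.

\bibitem{FG} B. Franzen and R. G\"obel, {\em The Brenner--Butler--Corner theorem and its applications to modules}, Abelian group theory (Oberwolfach, 1985), Gordon and Breach, 1987, 209--227.

\bibitem{GM} R. G\"obel and W. May, {\em Four submodules suffice for realizing algebras over commutative rings}, J. Pure Appl. Algebra {\bf 65} (1990), 29--43.

\bibitem{GRS} R. G\"obel, J. L. Rodr\'iguez and S. Shelah, {\em Large localizations of finite simple groups}, J. Reine Angew. Math. {\bf 550} (2002), 1--24.

\bibitem{GS} R. G\"obel and S. Shelah, {\em Constructing simple groups for localizations}, Comm. Algebra {\bf 30} (2002), 809--837.

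\bibitem{HH} J.-C. Hausmann and D. Husemoller, {\em Acyclic maps}, Enseign. Math. (2) {\bf 25} (1979), 53--75.

\bibitem{IK} S. O. Ivanov and G. Kadantsev, {\em A non-nilpotent localization of a finite $p$-group}, preprint (2026), arXiv:2610.16241.

\bibitem{KT} D. M. Kan and W. P. Thurston, {\em Every connected space has the homology of a $K(\pi,1)$}, Topology {\bf 15} (1976), 253--258.

\bibitem{Lib1} A. Libman, {\em A note on the localization of finite groups}, J. Pure Appl. Algebra {\bf 148} (2000), 271--274.

\bibitem{Lib2} A. Libman, {\em Cardinality and nilpotency of localizations of groups and $G$-modules}, Israel J. Math. {\bf 117} (2000), 221--237.

\bibitem{MO} A. Minasyan and D. Osin, {\em Normal automorphisms of relatively hyperbolic groups}, Trans. Amer. Math. Soc. {\bf 362} (2010), 6079--6103.

\bibitem{MR} A. G. Myasnikov and V. N. Remeslennikov, {\em Exponential groups 2: extensions of centralizers and tensor completion of CSA-groups}, Internat. J. Algebra Comput. {\bf 6} (1996), 687--711.

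\bibitem{OS} N. O'Sullivan, {\em Localizations of free soluble groups}, J. Group Theory {\bf 4} (2001), 89--98.

\bibitem{P1} A. J. Prze\'zdziecki, {\em Large localizations of finite groups}, arXiv:0810.1632 (2008).

\bibitem{P2} A. J. Prze\'zdziecki, {\em An ``almost'' full embedding of the category of graphs into the category of groups}, arXiv:0912.0510 (2009).

\bibitem{Rap} G. Raptis, {\em Some characterizations of acyclic maps}, J. Homotopy Relat. Struct. {\bf 14} (2019), 773--785.

\bibitem{RSV1} J. L. Rodr\'iguez, J. Scherer and A. Viruel, {\em Preservation of perfectness and acyclicity: Berrick and Casacuberta's universal acyclic space localized at a set of primes}, Forum Math. {\bf 17} (2005), 67--75.

\bibitem{RSV2} J. L. Rodr\'iguez, J. Scherer and A. Viruel, {\em Non-simple localizations of finite simple groups}, J. Algebra {\bf 305} (2006), 765--774.

\bibitem{Serre} J.-P. Serre, {\em Trees}, Springer, 1980.

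\end{thebibliography}
\end{document}
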